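# Cliques in disk graphs without lenses: a short deterministic proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao et al. gave randomized near-linear-time approximation schemes for maximum clique in unit disk graphs and in disk graphs with $t$ distinct radii. We derive both from one short counting lemma. The proof is self-contained, the algorithms are deterministic, and the time bounds are at least as good. The lemma also gives an exact $O(n^2\log n)$-time algorithm for unit disks.

## 1. Introduction

We are given $n$ closed disks in the plane with $t$ distinct positive radii, and $\varepsilon\in(0,1)$. A *clique* is a set of pairwise intersecting disks, and $\omega$ is the largest size of a clique of input disks. We use the real RAM with square roots and floor. Floor is used only to locate centres in a grid.

### Previous results

Clark, Colbourn and Johnson [5] solved the unit disk case in polynomial time. The best exact bounds we know are $O(n^{7/3+o(1)})$, by Espenant, Keil and Mondal [9] with an observation of Chan (see [13]), and $O(n\log n+n\omega^{4/3+o(1)})$, by Tkachenko and Wang [14]. For $t$ radii, Keil and Mondal [13] gave an exact $n^{2t+O(1)}$-time algorithm.

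Gao, Gawrychowski, Giannopoulos, Mulzer, Singh, Staals and Zehavi [11] showed how to find a clique of size at least $(1-\varepsilon)\omega$ with constant probability. Their expected running time is $O((n/\varepsilon^2)\log n)$ for unit disks and $\tilde O((t/\varepsilon)^{O(t)}n)$ for $t$ radii. We know of no other proof of these bounds.

### What is new

**Theorem.** *A clique of size at least $(1-\varepsilon)\omega$ can be found deterministically in worst-case time*

1. *$O((n/\varepsilon^2)\log n)$ for unit disks;*
2. *$O(t/\varepsilon)^{2t+1}\,n\log n$ for disks with $t$ distinct radii.*

**Corollary (of the proof).** *A maximum clique of unit disks can be found deterministically in time $O(n\log n+n\omega\log\omega)$.*

The main contribution is the simpler proof. All the algorithms above guess some members of the clique in order to cut out a co-bipartite subgraph. In [11] this takes two different sampling arguments, followed by a truncated Hopcroft–Karp algorithm and a vertex cover extraction. That proof also imports:

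- the co-bipartiteness lemmas of [5] and [13];
- a data structure adapted from [7];
- dynamic additively weighted Voronoi diagrams;
- optimal circular range reporting;
- the Danzer–Stachó four-point piercing theorem;
- the Aronov–Har-Peled approximate depth algorithm.

We observe that no member of the clique has to be guessed and no co-bipartite subgraph is needed. It suffices to know roughly the range of $x$-coordinates that the clique occupies (Lemma 1), and these ranges can be listed. Both parts of the theorem then use the same subroutine. Its only data structure is a binary tree of linked lists, which we analyse in full.

### Credit for ideas

Vertical slabs, one per radius, and the device of moving points vertically come from [13]. Matching along oriented non-edges follows Fulkerson's proof of Dilworth's theorem [10]. In a sufficiently thin strip the orientation is transitive (Breu [3]), but ours need not be. The auction is standard [1, 2, 6], and cutting it at a sparse price level mirrors the sparse search layer in [11]. Grids are used similarly in [11, 14]. Lemma 4 is the deletion-only convex hull technique of [4, 12], and such structures were used for matching in [7]. The corollary updates a matching as in [8]. None of these results is used as a black box.

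## 2. The counting lemma

Identify a disk $p$ with the point $(x_p,y_p,r_p)\in\mathbb R^3$, where $c_p=(x_p,y_p)$ is its centre and $r_p$ its radius. Coincident input disks are counted separately.

A *convex clique* is a convex subset of $\mathbb R^3$ consisting of pairwise intersecting disks. **The convex hull of a clique $Q$ is a convex clique.** Indeed, $|c_p-c_q|-r_p-r_q$ is a convex function of $(p,q)$. It is nonpositive on $Q\times Q$, hence also on $\operatorname{conv}Q\times\operatorname{conv}Q$.

A convex clique $K$ *spans* a set $W$ of disks if every disk of $W$ has a vertical translate that belongs to $K$. Here "vertical" means that only the $y$-coordinate changes.

Write $p\to q$, and say that $p$ *wants* $q$, if $p$ and $q$ are disjoint and $y_p\ge y_q$. A set of disks is a clique exactly when no member wants another.

Each disk of $W$ plays two roles, as a buyer and as an item. In a *matching*, each buyer owns at most one item, which it must want, and each item has at most one owner.

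**Lemma 1.** *Let a convex clique $K$ span a finite set $W$. In every matching on $W$, the set $U$ of buyers that own nothing satisfies $|U|\ge|W\cap K|$.*

*Proof.* Let $T$ consist of the disks of $W$ that belong to $K$ or can be raised into $K$. Suppose that $p\in T$ wants $q\in W$. Raise $p$, if necessary, to a disk $p'\in K$. Raising $p$ and lowering $q$ only moves them further apart, so $p'$ is disjoint from $q$ and from every lowered copy of $q$. None of these disks can therefore belong to $K$. But some vertical translate of $q$ does, so $q\in T\setminus K$.

Thus the matching maps $T\setminus U$ injectively into $T\setminus K$. Hence $|U|\ge|T\cap U|\ge|T\cap K|=|W\cap K|$. ∎

## 3. Finding a clique by auction

**Lemma 2.** *Given a set $W$ of $m$ input disks and an integer $k\ge1$, we can find a clique $C\subseteq W$ in time $O(ktm\log 2m)$ such that*

$$|C|\ge|W\cap K|-m/k\quad\text{for every convex clique $K$ that spans $W$.}$$

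*Proof.* A spanned set satisfies

$$|x_p-x_q|\le r_p+r_q\qquad\text{for all }p,q\in W. \tag{1}$$

This says that $\max_p(x_p-r_p)\le\min_p(x_p+r_p)$, which we test in linear time. If it fails, return $\emptyset$. Otherwise start with all items unowned and at price $0$, and run the following auction.

> While some buyer owns nothing and wants an item of price less than $k$, it takes a cheapest item that it wants, dispossesses the current owner if there is one, and raises the item's price by $1$.

At the end, let $U$ be the set of buyers that own nothing. They want only items of price $k$. Since prices never fall, the owner of an item of price $h$ wants only items of price at least $h-1$.

Choose $j\in\{1,\dots,k\}$ such that at most $m/k$ items have price exactly $j$. Put

$$S=U\cup\{\text{owners of items of price}>j\},\qquad B=\{\text{items of price}\ge j\}.$$

Members of $S$ want only members of $B$, so $C=S\setminus B$ is a clique. Every item of positive price has an owner, so

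$$|C|\ge|S|-|B|\ge|U|-m/k.$$

Lemma 1 now gives the claimed size.

To implement the auction we use *bags*. A bag initially holds all of $W$. On a request from a buyer $p$, it removes and returns an item that $p$ wants, or refuses if it holds none. Section 5 shows that, under (1), a bag can be built and serve $2m$ requests in total time $O(tm\log 2m)$.

For $0\le i<k$, let bag $i$ hold the items of price at most $i$. A buyer that owns nothing asks the first bag that has not yet refused it, and stops once all have refused. Bags only shrink. So an item returned by bag $i$ has price exactly $i$ and is a cheapest item that the buyer wants. Its removal from bag $i$ is precisely the update required by the price rise. Each bag returns each item at most once and refuses each buyer at most once, which gives the time bound. ∎

## 4. Proof of the theorem

**Groups.** For each radius $r$, take a grid of half-open square cells of side $r$. A *group* is a nonempty set consisting of all input disks of radius $r$ centred in some $3\times3$ square of cells. Each disk lies in nine groups. The radius-$r$ disks of any clique lie together in some group, because their centres differ by at most $2r$ in each coordinate.

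Let $\mu$ be the size of the largest group. The radius-$r$ disks centred in one cell form a clique, so $\mu\le9\omega$. Put

$$k=\lceil27t/\varepsilon\rceil,\qquad b=\lceil\mu/k\rceil .$$

**Blocks.** Sort each group by $x$-coordinate and cut it into *blocks* of exactly $b$ consecutive disks, leaving fewer than $b$ unused at the end. All this takes $O(n\log n)$ time. There are at most $k$ blocks per group, and at most $9nk/\mu$ in total.

A *run* is a union of consecutive blocks of one group. *Trimming* an interval of a sorted group means keeping only the blocks wholly inside it. The result is a run, and at most $2(b-1)\le2\mu/k$ disks are lost.

**Candidates.** We will list candidate sets $W$, each of at most $t\mu$ disks, apply Lemma 2 to each, and return the largest clique found. Each candidate costs $O(kt^2\mu\log n)$ time.

Call $W$ *good* if it is spanned by a convex clique $K$ with $|W\cap K|\ge\omega-2t\mu/k$. A good candidate yields a clique of size at least

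$$\omega-3t\mu/k\ \ge\ \omega-27t\omega/k\ \ge\ (1-\varepsilon)\omega .$$

It remains to give a short list that contains a good candidate. Fix a maximum clique $Q$.

### Disks with $t$ radii

For each radius $r$ occurring in $Q$, choose a group containing all the radius-$r$ disks of $Q$. Take the interval of that group from the first such disk to the last, and trim it. Let $W$ be the union of these runs.

Each disk of $W$ has its $x$-coordinate between those of two disks of $Q$ with the same radius. So it has a vertical translate on the segment joining them. Thus $\operatorname{conv}Q$ spans $W$, and $W$ is good. In particular, $W$ is nonempty.

Let $p\in W$ have the smallest radius $r$ in $W$. It shares a group with a disk of $Q$. So every disk of $Q$ of radius $r'>r$ is centred within distance $3\sqrt2\,r+r+r'<7r'$ of $c_p$. The following list therefore contains $W$.

> Choose a nonempty run, and let $p$ be its first disk. For each radius $r'>r_p$, add either nothing or one run from a radius-$r'$ group whose square is within distance $7r'$ of $c_p$.

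There are at most $9nk^2/\mu$ choices for the first run. For each further radius there are $O(1)$ eligible groups, found by binary search on grid coordinates, and hence $O(k^2)$ choices. This gives $O(k)^{2t}n/\mu$ candidates and total time $O(t/\varepsilon)^{2t+1}n\log n$, proving part 2.

### Unit disks

Now $t=1$. Scale so that the radius is $1/2$, and identify disks with their centres. A clique is then a set of diameter at most $1$.

We save a factor of $k$ by considering only $x$-ranges of length exactly $1$. The next lemma justifies this. It is a special case of the classical completion of a set to a body of constant width, and we prove it directly. Let $e=(1,0)$.

**Lemma 3.** *There is a point $a$ such that $Q\cup\{a,a+e\}$ has diameter at most $1$.*

*Proof.* Let $F\supseteq Q$ be the compact set of points within distance $1$ of every point of $Q$. Let $a$ be a leftmost point of $F$, and take it as the origin. We must show that $e\in F$.

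Suppose that $|z-e|>1$ for some $z\in Q$. Then $0\le z\cdot e<|z|^2/2$. Choose $s$ strictly between $z\cdot e$ and $|z|^2/2$, and put $w=z-se$, so that $w\cdot e<0$. If $u\in Q$ and $|u|=1$, then $|z-u|\le1$ gives

$$z\cdot u\ge|z|^2/2>s\ge s\,(e\cdot u),$$

so $w\cdot u>0$. All other $u\in Q$ have $|u|<1$. Hence $\lambda w\in F$ for small $\lambda>0$. This point lies to the left of $a$, a contradiction. ∎

For a group $G$ and $s\in\mathbb R$, let $W_G(s)$ be the run obtained by trimming $\{p\in G: s\le x_p\le s+1\}$. These runs are our candidates. As $s$ increases, each block enters $W_G(s)$ at most once and leaves at most once. So there are $O(nk/\mu)$ candidates in all, and a sweep lists them. The total time is $O(nk^2\log n)=O((n/\varepsilon^2)\log n)$.

Take a group $G\supseteq Q$ and the point $a$ of Lemma 3. Every point of $Q$ is within distance $1$ of both $a$ and $a+e$, so $Q$ lies in the strip $x_a\le x\le x_a+1$. Every point of this strip has a vertical translate on the segment from $a$ to $a+e$. So the convex clique $\operatorname{conv}(Q\cup\{a,a+e\})$ spans $W_G(x_a)$, and this candidate is good. This proves part 1. ∎

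## 5. Implementing a bag

Assume (1), and fix two radii $r,r'$ occurring in $W$. For each $q\in W$ of radius $r'$, put

$$f_q(x)=y_q+\sqrt{(r+r')^2-(x-x_q)^2}.$$

By (1), these functions are all defined on the smallest interval containing the $x$-coordinates of the radius-$r$ disks of $W$. A buyer $p$ of radius $r$ wants $q$ exactly when $y_p>f_q(x_p)$. So it suffices to test the lowest remaining function at $x_p$.

The $f_q$ are translates of one concave function, so $f_q-f_{q'}$ is nondecreasing whenever $x_q\ge x_{q'}$. Their crossings are found in constant time by intersecting two circles. Sorted by decreasing $x_q$, they therefore satisfy the hypotheses of Lemma 4 below.

A bag keeps one such structure for each ordered pair $(r,r')$. Each item is stored in at most $t$ structures, and a request makes at most $t$ queries and $t$ deletions. The total time is $O(tm\log 2m)$, as claimed.

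**Lemma 4.** *Let $f_1,\dots,f_m$ be continuous functions on a closed interval. Suppose that, for $i<j$, the difference $f_i-f_j$ is nondecreasing, and the first point where it is nonnegative (if any) can be found in constant time. Then we can delete functions, and report a lowest remaining function at any given $x$, in $O(\log 2m)$ time per query plus $O(m\log 2m)$ time for the set-up and all deletions.*

*Proof.* Within a set of functions, the lowest at $x$ *wins* at $x$, with ties going to the larger index. The winner's index is nondecreasing in $x$, so each function wins on an interval, its *piece*.

Place the functions in order at the leaves of a balanced binary tree. Each node $v$ stores a doubly linked list $E_v$ of the nonempty pieces for the set of remaining functions below $v$. Each function keeps pointers to its pieces. An internal node also stores its *switch point*: the left child supplies the winner before this point, and the right child from it onwards. Merging lists bottom-up builds the tree in $O(m\log 2m)$ time. A query follows the switch points down to a leaf.

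To delete $f$, update its ancestors bottom-up. Let $d_v$ be the number of functions that enter $E_v$ during this deletion. A function that wins at a point keeps winning there until it is deleted, so it enters each list at most once. The sum of $d_v$ over all nodes and all deletions is thus $O(m\log 2m)$. It therefore suffices to update $v$ in time $O(1+d_u+d_v)$, where $u$ is the child containing $f$. Say $u$ is the left child and $w$ the right child. The other case is symmetric.

Only the piece $J$ of $f$ in $E_v$, if there is one, needs refilling. Since $f$ also won throughout $J$ in $E_u$, the updated $E_u$ has at most $d_u+2$ pieces over $J$. They are found among the newcomers and the two former neighbours of $f$.

- If $J$ is followed in $E_v$ by a piece from $u$, then $u$ still supplies the winner throughout $J$. Copy its pieces.
- Otherwise, walk leftwards along $E_u$ and $E_w$ together from the right end of $J$, until $u$ supplies the winner or $J$ is exhausted. (In $E_w$, start at the function that follows $J$ in $E_v$, or at the end of the list if none does.) This finds the new switch point and the new pieces. Every piece of $E_w$ visited, except the first and last, belongs to a function that enters $E_v$.

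Both cases take $O(1+d_u+d_v)$ time. ∎

This completes the proof of the theorem.

## 6. Proof of the corollary

Run the unit disk sweep with $b=1$, so that trimming loses nothing. At equal values of $s$, process entries before exits. In a group $G$, the current set $W$ changes by $2|G|$ single insertions and deletions, and it always satisfies (1). Maintain a matching on $W$. When a disk leaves, drop the at most two matched pairs that involve it.

After each change, search for an augmenting path using a fresh bag. Initially the *reached* buyers are the set $U$ of buyers that own nothing. Each reached buyer makes requests until it is refused, and the owner of each returned item becomes reached. If an unowned item is returned, augment the matching along the alternating path leading to it and search again.

Otherwise, let $S$ be the reached buyers and $B$ the returned items. Members of $S$ want only members of $B$, and $|S|-|B|=|U|$. So $S\setminus B$ is a clique of size at least $|U|$. Keep the largest such clique. When $W=W_G(x_a)$, with $G\supseteq Q$ and $a$ as in Lemma 3, Lemma 1 gives $|U|\ge\omega$.

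The matching starts and ends empty, and at most $2|G|$ pairs are dropped. So there are at most $2|G|$ augmentations and $4|G|$ searches. Each search takes $O(\mu\log 2\mu)$ time. Since the group sizes sum to $9n$ and $\mu\le9\omega$, the total time is $O(n\log n+n\omega\log\omega)$. ∎
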